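\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Prob}[1]{\mathop{\mathrm{prob}}\{#1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbf{K}}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Theorem}[Definition]{Theorem}

\title{Sampling with Removal via Three Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $r$ out of $n$ constraints at random, let an adversary discard $k$ of
them, and solve for the rest. Clarkson, G\"artner, Lengler and Szedl\'ak
proved that in dimension $\delta$, the solution violates
$O((\delta\log r+k)n/r)$ constraints in a consistent space, and
$O((\delta+k)n/r)$ in a nondegenerate basis-regular violator space, in
expectation and with exponential tails. We derive both results, with the same
or better constants, from one short argument that colors the sample at random
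and estimates a single event in two ways. It needs no union bound, no count of
bases and no concentration inequality. It does not need nondegeneracy either,
so the optimal bound $O((\delta+k)n/r)$ holds in every violator space, which
answers a question of those authors. The same argument covers
chance-constrained optimization.
\end{abstract}

\section{Introduction}

The easiest way to gain confidence in a solution is to test it on random
constraints that played no part in computing it. Suppose we take a number from
a list of $n$ distinct numbers, and then find that none of $s$ fresh random
entries is smaller. A number with $t$ smaller entries passes this test with
probability at most $(1-t/n)^s$.

Now suppose that we draw $r$ entries, an adversary deletes $k$ of them, and we
take the minimum of the others. No fresh entries are left for a test. But we
can stage one, by coloring the sample at random: the red entries produce a
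minimum, the blue entries test it, and the white entries are ignored. If the
$k$ deleted entries happen to be white and the adversary's minimum happens to be
red, then the red minimum is the adversary's minimum, and it passes the test.
This coincidence involves only $k+1$ colors, so its probability does not depend
on $r$. Since bad minima rarely pass the test, the adversary can rarely produce
one.

We show that this is all it takes to prove the main results of Clarkson,
G\"artner, Lengler and Szedl\'ak~\cite{CGLS}. In their setting, $H$ is a set of
$n$ constraints, and $V(G)$ consists of those violated by the solution for
$G\subseteq H$. From a random $r$-subset $R$, an arbitrary rule removes a set
$\K(R)$ of $k$ elements, and we want to bound $Y=|V(R\setminus\K(R))|$. In
dimension $\delta$, we obtain the following.
\begin{itemize}
\item For a \emph{consistent space}, $\E[Y]<5\frac nr(\delta\ln r+k)$, with a
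  tail estimate (Theorem~\ref{thm:cons}). This contains
  \cite[Theorem~21]{CGLS}.
\item For a \emph{violator space}, $\E[Y]<5\frac nr(\delta+k)$, with a tail
  estimate (Theorem~\ref{thm:viol}). This contains
  \cite[Theorem~31\,(ii),(iii)]{CGLS}, where the space has to be nondegenerate
  and basis-regular. Without these assumptions, the logarithm-free bound
  of~\cite{CGLS} is exponential in $k$, and that paper closes by asking for
  a polynomial one.
\end{itemize}
Both theorems are obtained by substituting values into Lemma~\ref{lem:color}.

The proofs in~\cite{CGLS} sum hypergeometric probabilities over all bases,
simplify the sum by a monotonicity argument or by an exact count of bases, and
finish with Hoeffding's inequality for sampling without replacement. A union
bound followed by a tail inequality is also the standard route in sample
compression, which goes back to Littlestone and Warmuth; see~\cite{FW}, and
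\cite{MPL} for discarded constraints.

Our argument is closest to that of Bousquet, Hanneke, Moran and
Zhivotovskiy~\cite{BHMZ} for stable compression schemes, which corresponds to
violator spaces with $k=0$. They cut the sample into $2\delta$ blocks, solve on
half of the blocks, test on the others, and take a union bound. Hanneke and
Kontorovich~\cite{HK} allow errors on the sample by adding Bernstein's
inequality, but they need the whole procedure to be stable, which an arbitrary
removal rule does not ensure. Berger~\cite{Berger} gives an elementary proof
that allows both degeneracy and arbitrary removal. His union bound over the
$\binom rk$ removed sets leads to a term $k\log(er/k)$ in place of $k$.
Calafiore~\cite{Cal} has recently found sharp tail bounds for degenerate LP-type
problems and applied them to optimal and sequential removal.

Two further ideas that we use are classical. Thinning a set at random so that a
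basis survives and a few other elements do not is due to Clarkson and
Shor~\cite{CS}; Chazelle and Friedman~\cite{CF} obtained exponential tails by
comparison with a thinner sample. Estimating an auxiliary event from both sides
is the pattern of the $\varepsilon$-net theorem~\cite{HW}. What we add is the
use of three independent colors, which accounts for the basis, the removed
elements and the test in a single step.

Section~\ref{sec:basics} contains the definitions and the coloring lemma.
Sections~\ref{sec:cons} and~\ref{sec:viol} deduce the two theorems.
Section~\ref{sec:further} is independent of these; it gives short proofs of the
two remaining upper bounds of~\cite{CGLS} for finite spaces. Infinite spaces are
treated in Section~\ref{sec:cco}. We do not revisit the lower bound examples
of~\cite{CGLS}, and none of our proofs relies on a cited result.

\section{Definitions and Basics}\label{sec:basics}

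\subsection{Spaces}

\begin{Definition}[\cite{CGLS,GMRS}]
Let $H$ be a finite set and $V:2^H\to2^H$.
\begin{itemize}
\item[(i)] $(H,V)$ is a \emph{consistent space} if $G\cap V(G)=\emptyset$ for
  every $G\subseteq H$ (\textbf{consistency}).
\item[(ii)] A \emph{basis} of $G$ is an inclusion-minimal $B\subseteq G$ with
  $V(B)=V(G)$. The \emph{dimension} $\delta$ is the maximum size of a basis of
  any set.
\item[(iii)] A consistent space is a \emph{violator space} if $F\subseteq G$
  and $G\cap V(F)=\emptyset$ imply $V(G)=V(F)$ (\textbf{locality}).
\end{itemize}
\end{Definition}

If $B$ is a basis of $G$ in a violator space, then
\begin{equation}\label{eq:between}
V(S)=V(G)\quad\text{whenever } B\subseteq S\subseteq G.
\end{equation}
Indeed, $S\cap V(B)\subseteq G\cap V(G)=\emptyset$, so locality applies to
$B\subseteq S$.

\subsection{Sampling with removal}

Throughout, $(H,V)$ is a consistent space of dimension $\delta\ge1$ with
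$|H|=n$, and $1\le r\le n$, $0\le k\le r$. A \emph{removal rule} $\K$ selects a
$k$-subset $\K(R)$ of every $r$-subset $R$ of $H$. We fix any such rule, choose
$R$ uniformly at random, and write
\[
Y=|V(R\setminus\K(R))|.
\]

\begin{Lemma}[Coloring lemma]\label{lem:color}
Let $p,q,b>0$ with $p+q+b=1$. For every real $t\ge0$,
\[
p^\delta q^k(1-p)^r\cdot\Prob{Y\ge t}\;\le\;e^{-brt/n}.
\]
In a violator space, this holds without the factor $(1-p)^r$.
\end{Lemma}

\begin{proof}
We may assume $t\le n$. Color the elements of $R$ independently red, white or
blue, with probabilities $p$, $q$ and $b$. Let $S$ be the red set and $T$ the
blue set, and consider the event
\[
A:\qquad |V(S)|\ge t\quad\text{and}\quad T\cap V(S)=\emptyset.
\]

\emph{From above.} Given $S$ and $|T|$, the set $T$ is by symmetry a uniformly
random subset of $H\setminus S\supseteq V(S)$ of that size. Draw its elements
one by one. If $|V(S)|\ge t$ and all previous draws have missed $V(S)$, the next
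one hits $V(S)$ with probability at least $t/n$. As $|T|$ is binomial with
parameters $r$ and $b$,
\[
\Prob{A}\le\E\bigl[(1-t/n)^{|T|}\bigr]=(1-bt/n)^r\le e^{-brt/n}.
\]

\emph{From below.} Fix $R$ with $Y\ge t$, and let $B$ be a basis of
$G=R\setminus\K(R)$. With probability at least $p^\delta q^k(1-p)^r$,
\begin{center}
$B$ is red,\qquad $\K(R)$ is white,\qquad no element of $G\setminus B$ is red.
\end{center}
Then $V(S)=V(G)$, and $T\subseteq G$ misses $V(G)$ by consistency, so $A$
occurs. Hence $\Prob{A}\ge p^\delta q^k(1-p)^r\,\Prob{Y\ge t}$. In a violator
space we drop the third condition, since the first two already give
$B\subseteq S\subseteq G$, and thus $V(S)=V(G)$ by~\eqref{eq:between}.
\end{proof}

We will pass from tails to expectations by integrating. If $a\ge0$ and
$\Prob{Y\ge t}\le e^{a-rt/(2n)}$ for all $t\ge0$, then
\begin{equation}\label{eq:int}
\E[Y]\le\int_0^\infty\min\{1,e^{a-rt/(2n)}\}\,dt=\frac{2n}{r}(a+1).
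\end{equation}

\section{Upper bound for consistent spaces}\label{sec:cons}

Here the red set has to equal a basis, so we make red rare.

\begin{Theorem}\label{thm:cons}
Let $(H,V)$ be a consistent space, $2\delta\le r$, and $x=\delta\ln r+k$.
\begin{itemize}
\item[(i)] For every $c>1$,
\[
\Prob{Y\ge c\,\tfrac nr\,x}\le
\exp\left(\left(1-\frac{(c-1)^2}{2c}\right)x\right).
\]
\item[(ii)] $\E[Y]<5\,\frac nr\,x$.
\end{itemize}
\end{Theorem}

Theorem~21 of~\cite{CGLS} is this statement with
$\frac{n-\delta}{r-\delta}\ge\frac nr$ in place of $\frac nr$, with $7$ in
place of $5$, and with the extra assumption $2k\le r$.

\begin{proof}
Take $p=\delta/(2r)$ and $q=1/4$, so that $b\ge1/2$. Bernoulli's inequality
gives $(1-p)^{r/\delta}\ge1/2$, and Lemma~\ref{lem:color} yields
\begin{equation}\label{eq:cons}
\Prob{Y\ge t}\le(r/\delta)^\delta\,4^{\delta+k}\,e^{-rt/(2n)}.
\end{equation}

It remains to put this in the stated form. In (i) we may assume $c>3.7$, since
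otherwise the bound exceeds $1$. If $2\le r\le7$, then $r<3.7\ln r$, so
$Y\le n<3.7\frac nr x$ and both claims are trivial. If $r\ge8$, then
$4\le r^{2/3}$; as also $4\le e^{5/3}$, we get
\[
\Prob{Y\ge t}\le e^{5x/3-rt/(2n)}.
\]
Now (i) follows from
$\frac53-\frac c2\le2-\frac1{2c}-\frac c2=1-\frac{(c-1)^2}{2c}$, and (ii)
follows from \eqref{eq:int} and $x\ge\ln8>2$.
\end{proof}

\section{Upper bound for violator spaces}\label{sec:viol}

Here extra red elements do no harm, so red need not be rare, and the logarithm
disappears.

\begin{Theorem}\label{thm:viol}
Let $(H,V)$ be any violator space, and let $m=\delta+k$.
\begin{itemize}
\item[(i)] For every $c>1$,
\[
\Prob{Y\ge c\,\tfrac nr\,m}\le\bigl(2c\,e^{1-c}\bigr)^m\le
\exp\left(\left(\ln2-\frac{(c-1)^2}{2c}\right)m\right).
\]
\item[(ii)] $\E[Y]<5\,\frac nr\,m$.
\end{itemize}
\end{Theorem}

\begin{proof}
Lemma~\ref{lem:color} with $p=q=1/(2c)$ gives
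\[
\Prob{Y\ge t}\le(2c)^m\,e^{-(1-1/c)rt/n}.
\]
For (i), set $t=c\frac nr m$ and use $\ln c\le\sinh(\ln c)=(c-1/c)/2$. For
(ii), set $c=2$; then \eqref{eq:int} gives
$\E[Y]\le\frac{2n}r(m\ln4+1)<5\frac nr m$.
\end{proof}

For $m\le r\le n/2$, part (ii) is optimal up to the constant, since there is an
example with $\E[Y]=\frac{n-r}{r+1}m+k$~\cite[Lemma~18]{CGLS}.

\section{Further bounds for violator spaces}\label{sec:further}

Two inequalities of~\cite{CGLS} are not formal consequences of
Theorem~\ref{thm:viol}. We have not needed them, but we prove them so that no
part of the original theorems is lost.

\subsection{Few removals or very large samples}

The next bound can beat Theorem~\ref{thm:viol} when $k$ is very small or $r$
is close to $n$. Theorem~27 of~\cite{CGLS} has $(\delta^2+\delta)^i$ in place of
$\delta^i$; G\"artner~\cite{Gar} had obtained the order $\delta^{k+1}n/r$ for
nondegenerate LP-type problems. We branch on the elements of a basis, in the
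spirit of Matou\v{s}ek~\cite{Mat}, and then use the double counting of G\"artner
and Welzl~\cite{GW}.

\begin{Lemma}\label{lem:few}
In a violator space, $\E[Y]\le D\,\frac{n-r}{r+1}+k$, where
$D=\delta\sum_{i=0}^k\delta^i$.
\end{Lemma}

\begin{proof}
For $Q\subseteq H$, let $X_j(Q)$ be the set of all $h\in Q$ such that
$h\in V(Q\setminus(K\cup\{h\}))$ for some $j$-subset $K$ of $Q\setminus\{h\}$.
Fix a basis $B$ of $Q$. Any such $K\cup\{h\}$ meets $B$, for otherwise
\eqref{eq:between} would give $h\in V(Q)$. Thus, with $X_{-1}=\emptyset$,
\[
X_j(Q)\subseteq B\cup\bigcup_{g\in B}X_{j-1}(Q\setminus\{g\}),
\]
and $|X_k(Q)|\le D$ by induction. At most $k$ elements of
$V(R\setminus\K(R))$ lie in $R$, and every other one, $h$, lies in
$X_k(R\cup\{h\})$. There are at most $D\binom n{r+1}$ such pairs $(R,h)$.
Divide by $\binom nr$.
\end{proof}

\subsection{Nondegenerate spaces}

A space is \emph{nondegenerate and basis-regular} if every set of size at least
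$\delta$ has exactly one basis, and this basis has size $\delta$. Identify $H$
with $\{1,\dots,n\}$ and write $R=\{h_1<\dots<h_r\}$. The following is
\cite[Theorem~31\,(i)]{CGLS}, whose quantity $|V^i(R)|$ equals
$h_{\delta+i}-\delta-i$. The invariance of the numbers $n_j$ in the proof is due
to Clarkson~\cite{Cla} and to G\"artner and Welzl~\cite{GW}.

\begin{Lemma}
In a nondegenerate basis-regular violator space with $r\ge\delta+k$,
\begin{align*}
\Prob{Y\ge t}
&\le\sum_{i=0}^k\binom{\delta+i-1}{\delta-1}\Prob{h_{\delta+i}\ge t+\delta}\\
&\le\binom{\delta+k}{\delta}\Prob{h_{\delta+k}\ge t+\delta}.
\end{align*}
\end{Lemma}

\begin{proof}
Consider maps $U$ that assign a set $U(B)\subseteq H\setminus B$ to each
$\delta$-set $B$, in such a way that every $G$ with $|G|\ge\delta$ satisfies
$B\subseteq G\subseteq H\setminus U(B)$ for exactly one $B$. By consistency and
locality, $V$ is such a map, with $B$ the basis of $G$. So is
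$W(B)=\{h\notin B:h<\max B\}$, with $B$ the $\delta$ smallest elements of $G$.
Let $n_j$ be the number of $B$ with $|U(B)|=j$. Counting the sets $G$ of size
$n-\ell$ gives
\[
\sum_{j=0}^{\ell}n_j\binom{n-\delta-j}{\ell-j}=\binom n\ell,
\qquad \ell=0,\dots,n-\delta.
\]
This system is triangular with unit diagonal, so the $n_j$ do not depend on $U$.

Let $N_U$ count the $\delta$-sets $B\subseteq R$ with $|U(B)|\ge t$ and
$|U(B)\cap R|\le k$. The probability that a given $B$ is counted depends only
on $|U(B)|$, so $\E[N_V]=\E[N_W]$. If $Y\ge t$, then $N_V$ counts the basis of
$R\setminus\K(R)$. Hence $\Prob{Y\ge t}\le\E[N_W]$.

Exactly $\binom{\delta+i-1}{\delta-1}$ of the $\delta$-sets $B\subseteq R$ have
maximum $h_{\delta+i}$, and they satisfy $|W(B)|=h_{\delta+i}-\delta$ and
$|W(B)\cap R|=i$. So $\E[N_W]$ is the sum in the statement. For the second
inequality, use $h_{\delta+i}\le h_{\delta+k}$ and add up the coefficients.
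\end{proof}

\section{Chance-constrained Optimization}\label{sec:cco}

In chance-constrained optimization~\cite{CG}, the constraints come from a
probability space $(H,\mathcal F,\mu)$, and $V$ maps finite subsets of $H$ to
measurable sets. Consistency, locality and dimension refer to finite sets. The
sample $R$ consists of $r$ independent draws, which as in~\cite{CGLS} are almost
surely distinct, and all events considered are taken to be measurable.

\begin{Theorem}
For $Y=\mu(V(R\setminus\K(R)))$, Lemma~\ref{lem:color} and
Theorems~\ref{thm:cons} and~\ref{thm:viol} hold with $n$ replaced by $1$. In a
violator space, moreover, $\E[Y]\le D/(r+1)$, with $D$ as in
Lemma~\ref{lem:few}.
\end{Theorem}

\begin{proof}
Replace $|V(\cdot)|$ by $\mu(V(\cdot))$. Given the colors and the red draws, the
blue draws are independent with law $\mu$. So if $\mu(V(S))\ge t$, they all miss
$V(S)$ with probability at most $(1-t)^{|T|}$. The rest of the three proofs is
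unchanged.

For the last claim, let $h$ be one more draw. Then
$\E[Y]\le\Prob{h\in X_k(R\cup\{h\})}$, which is at most $D/(r+1)$ by the
symmetry of the $r+1$ draws.
\end{proof}

This contains all the bounds of \cite[Theorem~36]{CGLS}, with no approximation
by finite spaces. In particular, the expected violation probability after
removal is below $5(\delta+k)/r$ in every violator space.

\end{document}
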